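\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{technicalresult}{Main Technical Result}
\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{History Independence of Quantifier-Free Dynamic Programs is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is decidable whether the auxiliary data of a quantifier-free dynamic program depends only on the current input, and not on the modifications that led to it. There is no restriction on arities. This settles the case left open by Schwentick, Vortmeier and Zeume, whose decision procedures require unary input relations or unary auxiliary relations. The proof shows that the states of a history independent program form a nilpotent algebra under gluing. As a further consequence, emptiness and equivalence are decidable for such programs.
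\end{abstract}

\section{Introduction}

A dynamic program, in the sense of Patnaik and Immerman \cite{PI97}, maintains the answer to a query while tuples are inserted into and deleted from a database. It stores auxiliary relations and redefines them by logical formulas after each modification. In general these relations record something about the order in which the modifications arrived. If they depend on the current database alone, the program is called \emph{history independent}. The power of such programs, also known as memoryless or deterministic programs, has been investigated in \cite{PI97,DS97,GS12}.

Can one tell from the text of a program whether it is history independent? Schwentick, Vortmeier and Zeume \cite{SVZ15} studied this question for classes given by the arities of the relations and by the use of quantifiers. For first-order updates they proved that it is decidable if the input relations are unary, and undecidable for binary input relations. For quantifier-free updates, which define the class \textsc{DynProp}, they gave a decision procedure for unary auxiliary relations. The remaining quantifier-free cases were left open. We solve all of them.

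\begin{mainresult}
History independence is decidable for quantifier-free dynamic programs of arbitrary arity.
\end{mainresult}

This completes the classification in Table~\ref{tab:summary}. Our starting point is a characterization from \cite{SVZ15}: a program is history independent if and only if every reachable state satisfies a few local conditions, such as the commutation of any two insertions. A violation involves boundedly many elements. It therefore suffices to bound the size of an input on which the first violation occurs. Reachability of local patterns is undecidable for arbitrary quantifier-free programs \cite{SVZ15}, so the bound has to come from history independence itself. It is derived from the following property.

\begin{technicalresult}
Let a history independent quantifier-free program and a number $s$ be given. There is a number $\ell$, computable from $s$ and the schema, such that the following holds. For every input, every set $W$ of $s$ elements and any $\ell$ tuples of the input, some non-empty set of these tuples can be deleted without changing the state on $W$.
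\end{technicalresult}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Updates} & \textbf{Input arity} & \textbf{Auxiliary arity} & \textbf{History independence}\\
\hline\hline
first-order & at most $1$ & any & decidable \cite{SVZ15}\\
first-order & at least $2$ & any & undecidable \cite{SVZ15}\\
\hline
quantifier-free & any & at most $1$ & decidable \cite{SVZ15}\\
quantifier-free & any & any & decidable $\bigstar$\\
\hline
\end{tabular}
\caption{Deciding history independence. The entry marked $\bigstar$ is proved here.}\label{tab:summary}
\end{table}

\subsection*{Discussion}

The main obstacle is visible in a simple program. As long as a graph stays acyclic, one can maintain the parity of the number of paths between any two vertices without quantifiers. This program carries information over arbitrary distances, and on a long path every deletion of edges changes its answer. It is history independent on acyclic graphs and fails only when a cycle is closed. We have to show that every program which carries information this far fails somewhere, whatever additional relations it stores. We do so by building an input in which a signal runs around a cycle and returns unchanged, yet leaves a trace on the outside.

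Several ingredients have predecessors. The locality of quantifier-free updates, and its combination with Ramsey and sunflower arguments, come from \cite{GMS12,ZS15,SVZ15}. Gluing along labeled vertices is familiar from the theory of graph parameters \cite{FLS07}. Our difference operators are modeled on polynomiality for FI-modules \cite{CEF15}, and our chain of ideals on the lower central series of commutator theory \cite{FM87}. No theorems from these last three areas are needed.

\subsection*{Outline}

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:gluing} we attach an abelian group to a history independent program. Section~\ref{sec:wires} rules out the transport of information over long distances, and Section~\ref{sec:deleting} derives the technical result from this. The decision procedure is given in Section~\ref{sec:deciding}, and open questions in Section~\ref{sec:conclusion}.

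\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamic Programs}

A \emph{schema} is a finite set of relation symbols, divided into input symbols and auxiliary symbols. Throughout, $m\ge1$ is a bound on all arities. A \emph{fact} is an expression $R(\bar a)$ with an input symbol $R$, and an \emph{input} is a finite set of facts. A \emph{modification} inserts or deletes one fact. A \emph{state} is a structure over the whole schema.

A \emph{program} provides a quantifier-free formula $\varphi(\bar u,\bar x)$ for each auxiliary symbol $T$, each input symbol $R$ and each of the two kinds of modification. When $R(\bar a)$ is inserted or deleted, the new value of $T$ consists of the tuples $\bar b$ for which the corresponding formula $\varphi(\bar a,\bar b)$ holds in the old state. The domain never changes. In the initial state the input is empty, and the auxiliary relations are defined by first-order formulas. One auxiliary relation is designated as the \emph{answer}. The program is \emph{history independent} if, over every finite domain, modification sequences that produce the same input also produce the same state.

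\begin{example}
A program can store the out-degree of each vertex modulo~$3$, together with the parity of the number of vertices whose out-degree is $1$ modulo~$3$. A modification affects only one out-degree, so no quantifiers are required. This program is history independent. In particular, counting with different moduli can be nested.
\end{example}

Two states \emph{agree on} a set $U$ if $U$ induces the same substructure in both. The following is immediate from the absence of quantifiers.

\begin{lemma}[Substructure Lemma \cite{GMS12,ZS15}]\label{lem:sub}
If two states agree on $U$, then they still agree on $U$ after any sequence of modifications that mentions only elements of $U$.
\end{lemma}

Modifications commute with isomorphisms, so the lemma also applies to isomorphic substructures.

Let $q$ bound the quantifier rank of the initialization formulas. On domains with at least $q+m$ elements, the initial auxiliary relations are given by fixed conditions on equalities. We use these conditions to define an initial state on a countably infinite set $\Omega$. By Lemma~\ref{lem:sub}, the runs on large finite domains are just the restrictions of runs on $\Omega$. Each smaller domain has finitely many states and can be inspected directly. \emph{From now on the domain is $\Omega$.}

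We fix a set $Z\subseteq\Omega$ of $m$ spare elements and call the other elements \emph{vertices}. Facts will mention vertices only. By renaming, this is no restriction.

\subsection{Homogeneous Sequences}

We use the sunflower lemma \cite{ER60} in this form: every sufficiently long sequence of sets of size at most $k$ has a subsequence of prescribed length whose pairwise intersections are all equal.

Let $S$ be a finite set of vertices. A sequence $e_1,\dots,e_L$ of facts of a state is \emph{homogeneous over $S$} if there are pairwise disjoint non-empty tuples $P_1,\dots,P_L$ of vertices outside $S$, the \emph{petals}, with the following properties.
\begin{enumerate}
\item The petal $P_1$ lists the vertices of $e_1$ outside $S$, and $e_i$ arises from $e_1$ by replacing $P_1$ with $P_i$.
\item For all $i_1<\dots<i_j$ and $i'_1<\dots<i'_j$, the map that fixes $S\cup Z$ and sends each $P_{i_t}$ to $P_{i'_t}$ is an isomorphism of induced substructures.
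\end{enumerate}
The vertices of $e_1$ in $S$ form the \emph{kernel}. The sequence stays homogeneous over every subset of $S$ that contains the kernel.

\begin{lemma}\label{lem:ramsey}
There is a number $\ell(s,L)$, computable from $s$, $L$ and the schema, with the following property. Let $W$ be a set of at most $s$ vertices. Among any $\ell(s,L)$ facts of a state there are $L$ that form a sequence homogeneous over $W\cup Y$, where $Y$ is the kernel.
\end{lemma}

\begin{proof}
Choose many facts with the same symbol whose sets of vertices pairwise intersect in one set $Y$. Thin them out so that they have the same equality pattern and contain the same vertices of $Y$ in the same positions. Discard the at most $s$ facts whose petals meet $W$. Ramsey's theorem yields the second condition for $j=1,\dots,m$. It follows for larger $j$ because arities are at most $m$.
\end{proof}

\section{Warm-Up: Gluing Inputs}\label{sec:gluing}

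In this section and the next two we fix a history independent program. Let $F(I)$ be its state on input $I$. For a finite set $U$ of vertices, the \emph{type} $[I]_U$ is the substructure of $F(I)$ induced by $U\cup Z$. The set $M(U)$ of all types over $U$ has size $2^{O(|U|^m)}$.

An element is \emph{idle} in $I$ if no fact of $I$ mentions it. Permutations of the idle elements are automorphisms of $F(I)$. Suppose that $U\subseteq V$ and that $V\setminus U$ is idle in $I$. Then $[I]_U$ determines $[I]_V$, since the entries outside $U$ of any tuple of length at most $m$ from $V\cup Z$ can be moved into $Z$. Each type over $U$ has such a representative $I$. Hence we may regard $M(U)$ as a subset of $M(V)$. Let $M$ be the union of all $M(U)$. Permutations of the vertices, which we call \emph{renamings}, act on $M$.

We use two operations. If $I$ and $J$ share no vertex outside $U$, and $H$ is a finite set of vertices, let
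\[
[I]_U+[J]_U=[I\mathbin\triangle J]_U
\qquad\text{and}\qquad
\nu_H[I]_U=[I]_{U\setminus H}.
\]
Here $\triangle$ is symmetric difference, and we say that $\nu_H$ \emph{hides} $H$. To see that the sum is well defined, let $V$ consist of $U$ and the vertices of $J$. Then $[I]_U$ determines $[I]_V$. By Lemma~\ref{lem:sub}, this determines the type over $V$ after the facts of $J$ have been inserted or deleted. The argument for $J$ is symmetric.

Both operations are compatible with the inclusions and with renaming. The sum is commutative and associative, with neutral element $0=[\emptyset]_\emptyset$. A type \emph{avoids} $H$ if it lies in some $M(U)$ with $U\cap H=\emptyset$. The definitions give the following laws.
\begin{itemize}
\item[(L1)] $\nu_H\nu_{H'}=\nu_{H\cup H'}$ and $\nu_H0=0$.
\item[(L2)] If $y$ avoids $H$, then $\nu_H(x+y)=\nu_Hx+y$.
\item[(L3)] If $A_0,\dots,A_m$ are pairwise disjoint and $\nu_{A_i}x=0$ for all $i$, then $x=0$.
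\end{itemize}
For (L3), note that every tuple of length at most $m$ misses some $A_i$. By (L2) we have $M(U)\cap M(V)=M(U\cap V)$. So each type $x$ has a least set $U$ with $x\in M(U)$, its \emph{support}. We call $x$ \emph{small} if its support has at most $2m$ vertices.

\begin{theorem}\label{thm:group}
$M$ is an abelian group, and there is an $n\ge2$ with $nx=0$ for all $x\in M$.
\end{theorem}

We first show that each single type has finite order. The argument is of the kind used for lower bounds in \cite{GMS12,ZS15}.

\begin{lemma}
Each $M(U)$ is a finite abelian group.
\end{lemma}

\begin{proof}
Let $x=[J]_U$. Facts inside $U$ contribute a summand of order at most two, so assume that there are none. Let $J_1,J_2,\dots$ be copies of $J$ whose sets $V_1,V_2,\dots$ of vertices outside $U$ are disjoint. Put $I_a=J_1\cup\dots\cup J_a$, so that $[I_a]_U=ax$.

There are $m\le a<b$ such that $F(I_a)$ and $F(I_b)$ agree on $U\cup Z\cup V_1\cup\dots\cup V_m$. Permuting the first $a$ copies is an automorphism of both states, and a tuple of length $m$ meets at most $m$ copies. Therefore the states agree on $U\cup Z\cup V_1\cup\dots\cup V_a$. Delete the facts of $I_a$ from both. Lemma~\ref{lem:sub} gives $0=(b-a)x$.
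\end{proof}

Hiding is in general not additive. The \emph{response} of $x$ in the \emph{context} $g$ is
\[
\rho_{g,H}(x)=\nu_H(g+x)-\nu_Hg .
\]
The following identities are direct consequences of (L1) and (L2).
\begin{itemize}
\item[(R1)] $\rho_{g,H}(x+y)=\rho_{g,H}(x)+\rho_{g+x,H}(y)$. In particular $-\rho_{g,H}(x)=\rho_{g+x,H}(-x)$.
\item[(R2)] If $g'$ avoids $H$, then $\rho_{g',H'}(\rho_{g,H}(x))=\rho_{g+g'-\nu_Hg,\;H\cup H'}(x)$.
\item[(R3)] If $x$ avoids $H'$, then $\rho_{g,H\cup H'}(x)=\rho_{\nu_{H'}g,H}(x)$ and $\rho_{g,H'}(x)=x$.
\item[(R4)] If $g'$ avoids $H$ and $g$ avoids $H'$, then $\rho_{g,H}$ and $\rho_{g',H'}$ commute.
\end{itemize}
Hidden vertices can always be renamed, so the hypothesis of (R2) can be arranged when needed.

An \emph{ideal} is a subgroup of $M$ that is closed under renamings and responses. Congruence modulo an ideal is preserved by hiding, because $\nu_Hx-\nu_Hy=\rho_{y,H}(x-y)$.

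Let $x\in M(U)$, and choose a new partner $p'$ for each $p\in U$. Let $D_p$ be the identity minus the renaming that swaps $p$ and $p'$. These additive operators commute. For $X\subseteq U$ let $D_X$ be the product of all $D_p$ with $p\in X$.

\begin{lemma}\label{lem:diff}
Let $L$ be an ideal, let $x\in M(U)$, and let $X\subseteq U$ be inclusion-maximal with $y=D_Xx\notin L$. Then $|X|\le m$, and $y$ is congruent modulo $L$ to the small type $\nu_{U\setminus X}\,y$.
\end{lemma}

\begin{proof}
Let $X=\{p_1,\dots,p_k\}$, and take disjoint sets $B_1,\dots,B_k$ of $t$ new vertices each. For $\bar b\in B_1\times\dots\times B_k$, obtain $x(\bar b)$ by renaming each $p_i$ to $b_i$. The operator $D_{b_1}\cdots D_{b_k}$ maps $x(\bar b)$ to a renaming of $y\ne0$, and it maps all other $x(\bar c)$ to $0$. Thus the $2^{t^k}$ subset sums of the types $x(\bar b)$ are distinct. They are types over $|U|+kt$ vertices, of which there are $2^{O(t^m)}$. Letting $t$ grow gives $k\le m$.

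For $p\in U\setminus X$ we have $D_py\in L$. So $y$ is congruent to the type obtained from it by renaming $p$ to $p'$. Hiding $p'$ on both sides shows that $y$ is congruent to $\nu_{\{p\}}y$. Hence these vertices can be hidden one after another. What remains is supported by $X$ and its partners.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $n_0$ be the order of $M(U_0)$ for a set $U_0$ of $2m$ vertices. Then $n_0$ annihilates all small types. For $x\ne0$, let $k$ be the largest size of a set $X$ with $D_Xx\ne0$. By Lemma~\ref{lem:diff} with $L=0$, we have $k\le m$, and all $D_Xx$ with $|X|=k$ are small. Multiplication by $n_0$ therefore either annihilates $x$ or decreases $k$. So $n=2n_0^{m+1}$ works.
\end{proof}

The number $n$ is fixed from now on.

\section{Wires}\label{sec:wires}

A \emph{block} is a tuple of distinct vertices, which we also treat as a set. If $f\in M(C\cup P)$, then $f(P')$ denotes the result of renaming $P$ to a block $P'$ of the same length outside $C$. We use the same notation with several blocks.

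A \emph{wire} consists of a finite set $C$, disjoint blocks $P,P'$ of equal length outside $C$, and types $G\in M(C\cup P\cup P')$ and $f\in M(C\cup P)$ such that
\[
f\notin M(C)\qquad\text{and}\qquad\rho_{G,P}(f)=f(P').
\]
One may think of $G$ as passing the signal $f$ from $P$ to $P'$.

\begin{theorem}\label{thm:wires}
There are no wires.
\end{theorem}

The proof considers a wire that is extremal in the following sense. A \emph{system over $C$} is a subgroup $\calA$ of $M$ that is closed under renamings which fix $C$ pointwise and under hiding vertices outside $C$. It is then also a system over every finite superset of $C$. A \emph{probe} of $\calA$ is a set $A\subseteq C$ such that $\nu_A$ is additive on $\calA$.

A wire \emph{has degree $d$} if $G$ and $f$ belong to a system over $C$ with $d$ pairwise disjoint probes $A_1,\dots,A_d$ such that $\nu_{A_i}f=0$ for all $i$. Every wire has degree $0$, as witnessed by the system $M$. By (L3), no wire has degree $m+1$.

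Given a system with probes $A_1,\dots,A_d$, the types in it that are annihilated by all $\nu_{A_i}$ form a subgroup, its \emph{null part}. By additivity, the null part is closed under responses whose context lies in the system and whose hidden set is disjoint from $C$.

In the absence of wires, signals die out.

\begin{lemma}\label{lem:die}
Suppose that no wire has degree $d$. Then for each $k$ there is an $r(k)\ge1$ with the following property. Let $r=r(k)$, and let $C,P_0,\dots,P_r$ be pairwise disjoint sets of size at most $k$. Let $\calA$ be a system over $C$ with $d$ disjoint probes, and let $x_0\in M(C\cup P_0)$ be in its null part. If
\[
x_{i+1}=\rho_{g_i,P_i}(x_i)\quad\text{with}\quad g_i\in\calA\cap M(C\cup P_i\cup P_{i+1})
\]
for all $i<r$, then $x_r\in M(C)$.
\end{lemma}

\begin{proof}
If some $x_i$ lies in $M(C)$, then all later ones are equal to it by (R3). Suppose that none does. For $r$ large in terms of $k$, there are $i<j$ such that $x_j$ arises from $x_i$ by renaming $P_i$ to $P_j$. By (R2) and (R3), $x_j=\rho_{G,P_i}(x_i)$ for some $G\in\calA\cap M(C\cup P_i\cup P_j)$. This is a wire of degree $d$.
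\end{proof}

New probes are obtained by cloning. Let $\calA$ be a system over $C$, and let $V=(V_1,\dots,V_n)$ be a family of disjoint blocks of equal length outside $C$. We also write $V$ for their union. Let $\calA_V$ consist of all types
\begin{equation}\label{eq:clone}
\nu_H\bigl(y_0+y(V_1)+\dots+y(V_n)\bigr).
\end{equation}
Here $H$ is disjoint from $C\cup V$, the type $y_0\in\calA$ avoids $V$, the type $y=y(V_1)\in\calA$ avoids $V_2,\dots,V_n$, and $y(V_a)$ arises from it by renaming $V_1$ to $V_a$.

\begin{lemma}\label{lem:clone}
$\calA_V$ is a system over $C\cup V$. The set $V$ and all probes of $\calA$ are probes of $\calA_V$. The map $\nu_V$ sends the type in \eqref{eq:clone} to $\nu_Hy_0$.
\end{lemma}

\begin{proof}
Two expressions of the form \eqref{eq:clone} can be added termwise once their hidden sets are renamed apart. Closure under negation follows from Theorem~\ref{thm:group}, and the other closure properties are clear. Hiding $V$ turns the $n$ copies of $y$ into $n\cdot\nu_{V_1}y=0$. This gives the formula for $\nu_V$, and hence its additivity. The old probes remain probes because $\calA_V\subseteq\calA$.
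\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wires}]
Assume that there is a wire, and choose $C,G,f$ with the largest possible degree $d$. Let $\calA$ be the witnessing system and $K$ its null part. Below, all blocks have the length $p$ of the blocks of this wire, and different blocks are disjoint from each other and from $C$.

We may subtract $\nu_PG$ from $G$, so assume that $\nu_PG=0$. A \emph{chain} of length $j$ from $P_0$ to $P_j$ is a sum $G(P_0,P_1)+\dots+G(P_{j-1},P_j)$. Hiding $P_0,\dots,P_{j-1}$ in this order turns the chain into $0$, and it turns the chain plus $f(P_0)$ into $f(P_j)$.

Put $k=|C|+3np$. Let $r=r(k)$ be the number from Lemma~\ref{lem:die} for degree $d+1$.

\medskip\noindent\emph{Step 1: Absorption.}
A \emph{patch} at a block $P$ consists of a \emph{central term} $b\in\calA$ and at most $2n+1$ chains of length $r$. Each chain starts or ends at $P$, and the chains have no other blocks in common. The far end blocks form the \emph{rim}. All other blocks of the chains, including $P$, form the \emph{interior} $H$. We write $R$ for the sum of $b$ and the chains, and $\rho_R$ for $\rho_{R,H}$. When a patch is applied to a type $x$, both $b$ and $x$ are required to avoid all its blocks except $P$. The patch \emph{absorbs} $x$ if $\rho_R(x)$ avoids the rim.

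\begin{claim}
Let $V$ be a family of $n$ blocks different from $P$. Suppose that $x\in K\cap\calA_V$, that $\nu_Vx=0$, and that $b$ avoids $V$. Suppose also that $V$, $P$ and the supports of $x$ and $b$ are covered by $C$ and at most $3n$ blocks. Then the patch absorbs $x$.
\end{claim}

To prove the claim, let $C'$ consist of $C$, $V$ and the two supports, with $P$ removed. By Lemma~\ref{lem:clone}, $\calA_V$ is a system over $C'$ with $d+1$ disjoint probes, and $x$ is in its null part. Let $L_i$ be the union of the blocks of the patch at distance $i$ from $P$. Hide $L_0,\dots,L_{r-1}$ in turn. This computes $\rho_R(x)$ by $r$ successive responses. The context for hiding $L_i$ consists of the copies of $G$ between $L_i$ and $L_{i+1}$, together with what is left of $b$ and the earlier copies. It lies in $\calA$ and avoids $V$, so it lies in $\calA_V$. Lemma~\ref{lem:die} gives $\rho_R(x)\in M(C')$, as claimed.

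\medskip\noindent\emph{Step 2: The response at a hub.}
Let $E(P,Q)$ be a chain of length $2r+1$ from $P$ to $Q$ with its inner blocks hidden. For a family $A=(A_1,\dots,A_n)$ of blocks, let $\sigma(A;Q_1,\dots,Q_j)$ be the response of $f(P)$, with $P$ hidden, in the context
\[
E(A_1,P)+\dots+E(A_n,P)+E(P,Q_1)+\dots+E(P,Q_j).
\]
We need the cases $j=1$ and $j=n+1$. Define $\alpha$ and $\chi$ by
\begin{align*}
\sigma(A;Q)&=f(Q)+\alpha(A;Q),\\
\sigma(A;Q_0,\dots,Q_n)&=\sum_{i=0}^n\sigma(A;Q_i)+\chi(A;Q_0,\dots,Q_n).
\end{align*}
Both lie in $K$. By Lemma~\ref{lem:clone}, hiding a family of $n$ blocks has the effect of removing the chains attached to them. This shows:
\begin{itemize}
\item[(a)] $\alpha\in\calA_A$ and $\nu_A\alpha=0$;
\item[(b)] $\chi\in\calA_V$ and $\nu_V\chi=0$, whenever $V$ consists of $n$ of the blocks $Q_0,\dots,Q_n$.
\end{itemize}

\medskip\noindent\emph{Step 3: A cyclic network.}
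For $t\in\mathbb Z/3\mathbb Z$ take blocks $P_{t,1},\dots,P_{t,n}$, called \emph{hubs}, blocks $Q_{t,1},\dots,Q_{t,n}$, called \emph{outlets}, and further blocks $O_{t,2},\dots,O_{t,n}$. Put
\[
A^t=(P_{t-1,1},O_{t,2},\dots,O_{t,n}).
\]
Draw a chain of length $2r+1$ from every block of $A^t$ to every hub $P_{t,j}$, and one from $P_{t,j}$ to $Q_{t,j}$. Each chain has its own inner blocks. So every hub has $n$ incoming chains. The hubs $P_{t,1}$ have $n+1$ outgoing chains, and the other hubs have one.

Let $\Gamma$ be the sum of all these chains. Let $\val(x)$ be the result of hiding all hubs and inner blocks in $\Gamma+x$. Suppose that $H$ consists of such hidden vertices and that $\Gamma+y-R$ avoids $H$. Hiding $H$ first, we obtain from (L2)
\begin{equation}\label{eq:replace}
\val(y+x)=\val(y+\rho_{R,H}(x)).
\end{equation}

Let $f_t=\sum_jf(P_{t,j})$. We compare $\val(f_t)$ with $\val(f_{t+1})$. For fixed $t$, write $A=A^t$, $Q_j=Q_{t,j}$ and $B_j=P_{t+1,j}$. Apply \eqref{eq:replace} to each summand of $f_t$, where $H$ consists of the hub and the inner blocks of all its chains. By Step~2,
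\[
\val(f_t)=\val\Bigl(f_{t+1}+\sum_jf(Q_j)+\xi\Bigr),
\]
where $\xi=\zeta+\eta$ with
\[
\zeta=\sum_j\alpha(A;Q_j)
\qquad\text{and}\qquad
\eta=\sum_j\alpha(A;B_j)+\chi(A;Q_1,B_1,\dots,B_n).
\]

\medskip\noindent\emph{Step 4: Removing the error term.}
At each of the hubs $B_1,\dots,B_n$ and $P_{t-1,1}$, form a patch from the nearest $r$ copies of $G$ in each incident chain. Its central term is $f(B_j)$ at $B_j$, and $0$ at $P_{t-1,1}$. Also let $R^*$ be a patch at $Q_2$ with central term $f(Q_2)$ and one outgoing chain on new blocks. Different patches have no block in common.

Each of these patches absorbs $\xi$. To see this, split $\xi$ by (R1), so that a summand which has been treated becomes part of the central term for the next one. Summands that avoid the center of the patch pass through unchanged. Only the $3n$ blocks of $A$, $(Q_j)_j$ and $(B_j)_j$ occur in these types, so the size condition of the claim is met.
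\begin{itemize}
\item At $Q_2$ the only relevant summand is $\alpha(A;Q_2)$. The claim applies with $V=A$, by (a).
\item At $B_i$ we first treat $\alpha(A;B_i)$ with $V=A$. Then we treat $\chi$, where $V$ consists of $Q_1$ and the $B_j$ with $j\ne i$. The central term $f(B_i)+\alpha(A;B_i)$ avoids this family, and (b) applies.
\item At $P_{t-1,1}$ we first treat $\zeta$ with $V=(Q_1,\dots,Q_n)$. Then we treat $\eta$ with $V=(B_1,\dots,B_n)$, which the central term $\zeta$ avoids. In both cases the type lies in $\calA_V$ and is annihilated by $\nu_V$, by Lemma~\ref{lem:clone} and (b).
\end{itemize}

Let $\xi_t^*$ be the result of applying to $\xi$ the responses of the $n+1$ patches at hubs. By (R4), the responses of all our patches commute. Any one of them may thus be applied first, and the others do not involve its rim. It follows that $\xi_t^*$ avoids all interiors and rims of the patches at hubs, and that $R^*$ absorbs $\xi_t^*$. Consequently
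\[
w_t=\sum_jf(Q_{t,j})+\xi_t^*
\]
is supported by $C$ and the blocks $Q_{t,j}$ and $O_{t,j}$ with this index $t$. Now \eqref{eq:replace} and (L2) give
\[
\val(f_t)=\val(f_{t+1})+w_t .
\]

\medskip\noindent\emph{Step 5: The contradiction.}
Going once around the cycle yields $w_0+w_1+w_2=0$. Since $w_1$ and $w_2$ avoid $Q_{0,2}$, so does $w_0$. Hence $\xi_0^*=z-f(Q_{0,2})$ for a type $z$ that avoids all blocks of the patch $R^*$ at $Q_{0,2}$. If $Q'$ is the rim of that patch, then
\[
\rho_{R^*}(\xi_0^*)=z-f(Q').
\]
As $f\notin M(C)$, this type does not avoid $Q'$. But $R^*$ absorbs $\xi_0^*$.
\end{proof}

\section{Deleting Facts}\label{sec:deleting}

Let $h$ be the number of structures over the schema on a fixed set of $m^2+3m$ elements. Then $|M(U)|\le h$ whenever $|U|\le m^2+2m$. Put $N=(m+h)\cdot h!$. This number depends only on the schema.

\begin{theorem}\label{thm:delete}
Let $S$ be a set of at most $2m$ vertices, and let $e_1,\dots,e_{2N}$ be homogeneous over $S$ in $F(I)$. Then $F(I)$ and $F(I\setminus\{e_{N+1},\dots,e_{2N}\})$ agree on $S\cup Z$.
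\end{theorem}

The Main Technical Result follows with $\ell=\ell(s,2N)$. Indeed, Lemma~\ref{lem:ramsey} provides a sequence that is homogeneous over the union of $W$ and the kernel. We apply the theorem to each set of at most $m$ elements of $W$, together with the kernel.

For the proof we show that $M$ is nilpotent. A \emph{double response} of $x$ is a difference $\rho_{g,H}(x)-\rho_{g',H}(x)$. From (R1) and (R2) we obtain two rules, up to renaming hidden vertices.
\begin{itemize}
\item A response of a sum is a sum of responses of the summands, and likewise for double responses.
\item A response of a double response of $x$ is a double response of $x$. So is a double response of a response of $x$.
\end{itemize}
For an ideal $K$, the double responses of its elements therefore generate a subgroup $K'\subseteq K$ that is again an ideal. Put $K_0=M$ and $K_{i+1}=K_i'$.

\begin{lemma}\label{lem:nil}
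$K_h=0$.
\end{lemma}

\begin{proof}
If $L\subsetneq K$ are ideals, then $K\setminus L$ contains a small type, by Lemma~\ref{lem:diff}. Each strict step of the chain $K_0\supseteq K_1\supseteq\cdots$ thus loses a type over a fixed set of $2m$ vertices. So $K=K_h$ satisfies $K'=K$. For the same reason, $K$ is the least ideal containing its small types. Every element of $K$ is hence a sum of responses of small types of $K$. Since $K=K'$, it is even a sum of double responses of small types of $K$.

A \emph{step from $X'$ to $X$} maps $y\in M(X')$ to $\rho_{g,X'\setminus X}(y)$, for some $g\in M(X\cup X')$. A \emph{double step} is the difference of two such steps.

Let $x\in K\cap M(X)$ with $|X|\le2m$, and write $x$ as a sum of double responses of small types of $K$. Apply $\nu_Y=\rho_{0,Y}$, where $Y$ contains all occurring vertices outside $X$. This leaves $x$ unchanged. By the two rules and (R3), it expresses $x$ as a sum of double steps that lead from sets $X'$ of size at most $2m$ to $X$ and are applied to elements of $K$. The vertices of $X'\setminus X$ can be chosen freely.

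Repeat this $T$ times. Then $x$ is a sum of types $y_T$, each obtained from some $y_0$ by double steps along sets
\[
X_0,X_1,\dots,X_T=X
\]
of size at most $2m$. Choosing new vertices each time, we ensure that the indices of the sets containing any given vertex form an interval. Let $y_i\in M(X_i)$ be the intermediate types. We show that $y_T=0$ if $T$ is large.

By Theorem~\ref{thm:wires}, Lemma~\ref{lem:die} applies with $d=0$ and $\calA=M$. Let $r=r(2m)$. The sunflower lemma gives indices $t_0<\dots<t_{r+1}$ such that the sets $X_{t_i}$ pairwise intersect in one set $C$. All sets between $X_{t_0}$ and $X_{t_{r+1}}$ contain $C$.

By (R1), $y_{t_r}$ is a sum of types obtained from $y_{t_0}$ or $-y_{t_0}$ by single steps along the same sets. By (R2) and (R3), the steps between $X_{t_i}$ and $X_{t_{i+1}}$ compose to one step. Lemma~\ref{lem:die} shows that each summand lies in $M(C)$, and so does $y_{t_r}$. The next double step hides no vertex of $C$. It therefore yields $0$, and so do all later ones.

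Thus $K$ has no non-zero small type, and $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
Let $P_1,\dots,P_{2N}$ be the petals. For $i+j\le2N$, let $x_{i,j}$ be the type over $S\cup P_1\cup\dots\cup P_j$ after the last $i$ facts of the sequence have been deleted. By homogeneity and Lemma~\ref{lem:sub}, deleting any other $i$ facts among $e_{j+1},\dots,e_{2N}$ gives the same type. For $i+j<2N$ we therefore have
\begin{equation}\label{eq:shift}
x_{i,j}=\nu_{P_{j+1}}x_{i,j+1}
\qquad\text{and}\qquad
x_{i+1,j}=\nu_{P_{j+1}}(x_{i,j+1}+\varepsilon_{j+1}),
\end{equation}
where $\varepsilon_{j+1}$ is the type of the input $\{e_{j+1}\}$ over its own vertices. Moreover, $e_1,\dots,e_j$ stay homogeneous after the deletions. So $u_i=x_{i,m}$ determines $x_{i,j}$ for all $j\ge m$.

We claim that for $i,i'<N$,
\[
u_i=u_{i'}\quad\Longleftrightarrow\quad u_{i+1}=u_{i'+1}.
\]
The implication from left to right follows from \eqref{eq:shift} with $j=m$.

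For the converse, assume $u_{i+1}=u_{i'+1}$ and put $\delta_j=x_{i',j}-x_{i,j}$ for $m\le j\le m+h$. These types are defined because $N\ge m+h$. Let $m\le j<m+h$, and consider responses of $\delta_{j+1}$ with $P_{j+1}$ hidden. By \eqref{eq:shift}, the response in the context $x_{i,j+1}$ is $\delta_j$. The response in the context $x_{i,j+1}+\varepsilon_{j+1}$ is $x_{i'+1,j}-x_{i+1,j}=0$. Hence $\delta_j$ is a double response of $\delta_{j+1}$. It follows that $\delta_m\in K_h$, and $u_i=u_{i'}$ by Lemma~\ref{lem:nil}.

The sequence $u_0,\dots,u_N$ takes at most $h$ values. By the claim it is periodic from the start, with a period of at most $h$. This period divides $N$, so $u_N=u_0$.
\end{proof}

\section{Deciding History Independence}\label{sec:deciding}

We now consider an arbitrary quantifier-free program.

\begin{theorem}\label{thm:main}
History independence of quantifier-free dynamic programs is decidable. For every fixed bound on the arities, it is decidable in elementary time.
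\end{theorem}

Call a state \emph{good} if it satisfies the following conditions. The first three are the local conditions of \cite{SVZ15}.
\begin{itemize}
\item[(H1)] Inserting two distinct absent facts gives the same state in either order.
\item[(H2)] Inserting an absent fact and deleting it again restores the state.
\item[(H3)] Inserting a present fact, or deleting an absent one, does not change the state.
\item[(H4)] If $|S|\le2m$ and $e_1,\dots,e_{2N}$ is homogeneous over $S$, then deleting $e_{2N},\dots,e_{N+1}$ in this order does not change the state on $S\cup Z$.
\end{itemize}
If one admits only modifications that change the input, then (H3) is omitted and nothing else changes.

An \emph{insertion sequence} inserts distinct facts, starting from the initial state. We write $\calS_\beta$ for the state reached by $\beta$, and call $\beta$ good if $\calS_\beta$ is good.

\begin{lemma}\label{lem:good}
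A program is history independent if and only if all insertion sequences are good.
\end{lemma}

\begin{proof}
History independence implies (H1)--(H3) directly, and (H4) by Theorem~\ref{thm:delete}.

For the converse we make an observation that will be used again. Suppose that all insertion sequences of length less than $k$ are good, and let $\beta$ have length at most $k$. By (H1), adjacent insertions in $\beta$ can be swapped, so $\calS_\beta$ depends only on the set of inserted facts. Any of these facts can thus be moved to the end. By (H2), deleting it leads to the state of the insertion sequence without that fact.

If all insertion sequences are good, this observation and (H3) show by induction that each modification sequence reaches the state of any insertion sequence for the same input.
\end{proof}

\begin{lemma}\label{lem:short}
If some insertion sequence is not good, then there is such a sequence of length at most $\ell((2N+4)m,2N)$.
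\end{lemma}

\begin{proof}
Take a shortest such sequence and assume that it is longer. Write it as $\beta e$, where $e$ is the last fact inserted. By Lemma~\ref{lem:sub}, the violated condition is witnessed by a set $W$ of vertices, in the sense that no state agreeing with $\calS_{\beta e}$ on $W\cup Z$ is good. We can choose $W$ so that it contains the vertices of $e$ and has size at most $(2N+4)m$.

By Lemma~\ref{lem:ramsey}, $\calS_\beta$ has a sequence of $2N$ facts that is homogeneous over the union of $W$ and its kernel. Since $\beta$ is good, (H4) applies to every set of at most $m$ vertices of $W$, together with the kernel. Deleting the last $N$ of these facts therefore preserves the state on $W\cup Z$.

By minimality and the observation in the previous proof, the resulting state is $\calS_{\beta'}$, where $\beta'$ is $\beta$ without these facts. By Lemma~\ref{lem:sub}, $\calS_{\beta'e}$ and $\calS_{\beta e}$ agree on $W\cup Z$. So $\beta'e$ is a shorter insertion sequence that is not good, a contradiction.
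\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inspect the domains with fewer than $q+m$ elements directly. Then test whether all insertion sequences within the bound of Lemma~\ref{lem:short} are good. Up to renaming there are finitely many of them, each with finitely many possible witnesses. The procedure is correct by Lemmas~\ref{lem:good} and~\ref{lem:short}. For fixed $m$, the number $N$ and the sunflower and Ramsey bounds are elementary in the size of the program.
\end{proof}

The \emph{emptiness} problem asks whether the answer of a program is empty in all reachable states. The \emph{equivalence} problem asks whether two programs always give the same answer. Both are undecidable for quantifier-free programs in general \cite{SVZ15}.

\begin{theorem}
Emptiness and equivalence are decidable for history independent quantifier-free programs.
\end{theorem}

\begin{proof}
Emptiness is a special case of equivalence. Two history independent programs, run side by side, form one history independent program. Suppose that their answers differ on a tuple $\bar a$. Apply the Main Technical Result with $W$ the set of entries of $\bar a$. It shows that a smallest input on which the answers differ on $\bar a$ has fewer than $\ell(m,2N)$ facts, with $\ell$ and $N$ taken for the combined schema. These inputs and the small domains can be checked exhaustively.
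\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

History independence forces the local states of a quantifier-free program to form a nilpotent algebra. This makes the property decidable for all arities. The proof suggests further questions.

\begin{enumerate}
\item What is the exact complexity? Is it elementary when the arities are part of the input?
\item Is there a natural logic with modular counting that defines exactly the queries maintained by history independent quantifier-free programs?
\item Does decidability persist in the presence of a built-in linear order? Our use of symmetry in Section~\ref{sec:gluing} does not carry over.
\item Is emptiness decidable if only the answer, and not the whole state, is known to be independent of the history?
\end{enumerate}

\begin{thebibliography}{10}

\bibitem{CEF15}
T.~Church, J.~S. Ellenberg, and B.~Farb.
FI-modules and stability for representations of symmetric groups.
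\emph{Duke Mathematical Journal}, 164, 2015.

\bibitem{DS97}
G.~Dong and J.~Su.
Deterministic FOIES are strictly weaker.
\emph{Annals of Mathematics and Artificial Intelligence}, 19, 1997.

\bibitem{ER60}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{Journal of the London Mathematical Society}, 35, 1960.

\bibitem{FLS07}
M.~Freedman, L.~Lov\'asz, and A.~Schrijver.
Reflection positivity, rank connectivity, and homomorphism of graphs.
\emph{Journal of the American Mathematical Society}, 20, 2007.

\bibitem{FM87}
R.~Freese and R.~McKenzie.
\emph{Commutator Theory for Congruence Modular Varieties}.
Cambridge University Press, 1987.

\bibitem{GMS12}
W.~Gelade, M.~Marquardt, and T.~Schwentick.
The dynamic complexity of formal languages.
\emph{ACM Transactions on Computational Logic}, 13, 2012.

\bibitem{GS12}
E.~Gr\"adel and S.~Siebertz.
Dynamic definability.
In \emph{Proceedings of ICDT}, 2012.

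\bibitem{PI97}
S.~Patnaik and N.~Immerman.
Dyn-FO: A parallel, dynamic complexity class.
\emph{Journal of Computer and System Sciences}, 55, 1997.

\bibitem{SVZ15}
T.~Schwentick, N.~Vortmeier, and T.~Zeume.
Static analysis for logic-based dynamic programs.
In \emph{Proceedings of CSL}, 2015.

\bibitem{ZS15}
T.~Zeume and T.~Schwentick.
On the quantifier-free dynamic complexity of reachability.
\emph{Information and Computation}, 240, 2015.

\end{thebibliography}

\end{document}
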